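# On the inelasticity of solitary wave collisions in the model of mutually penetrating continua

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study head-on collisions of solitary waves in a cubically nonlinear elastic medium with oscillating inclusions. Their inelasticity has so far been observed only numerically. For linear oscillators we prove that a kink and an antikink of comparable widths cannot collide elastically, where elastic means that both waves reappear with an exponentially decaying remainder. The amplitudes need not be small. The reason is that each wave would have to be shifted forward, which the centre-of-mass law forbids. For two kinks the same conclusion holds outside a null set of speeds. For compactons, with linear or cubic oscillators, we find exactly how a collision changes the slope of the front. Every binary collision changes it, and below a negative threshold of the cubic coefficient a collision of like compactons breaks the front.

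## 1 Introduction

A structured material such as rock can be modelled as an elastic carrier with a field of oscillators attached to it. The linear theory goes back to Slepyan and Palmov. Skurativskyi and Danylenko [1] studied the nonlinear version

$$\rho u_{tt}=(e_1u_x+e_3u_x^3)_x-m\rho w_{tt},\qquad w_{tt}+\omega^2(w-u)+\delta(w-u)^3=0, \tag{1}$$

where $u$ and $w$ are the displacements of the carrier and the oscillators, and all constants except $\delta$ are positive. Rescaling makes $\rho=e_1=e_3=\omega=1$, keeps $m$, and replaces $\delta$ by $\delta e_1^2/(\rho e_3\omega^4)$. For $Y=(v,p,z,q)=(u_x,u_t,w-u,w_t)$ we obtain

$$v_t=p_x,\quad p_t=\sigma(v)_x+m\Phi(z),\quad z_t=q-p,\quad q_t=-\Phi(z), \tag{2}$$

with $\sigma(v)=v+v^3$ and $\Phi(z)=z+\delta z^3$.

Solitary waves and compactons of (1) are described in [1]; see also [2, 3]. The simulations in [1, 3] show a kink and an antikink of equal speed passing through each other and leaving ripples behind. We know of no proof that any collision in this model is inelastic.

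Such proofs exist for other equations, notably the quartic KdV equation. Martel and Merle treated it first with a small parameter [4], and then on an explicit range of speeds by comparing exponential tails [5]. Liu and Yang [6] reached all speeds by means of a Laplace transform. We borrow the tail comparison and the transform from [5, 6]. There the contradiction comes from an extra mode generated in the tail. Here it comes from the signs of the phase shifts, which we determine with a multiplier of the kind used by Popov in control theory [7].

Subsections 1.1–1.6 treat smooth waves at $\delta=0$ and lead to Theorems 1 and 2. Subsection 1.7 treats compactons, allows $\delta\ne0$, and leads to Theorem 3.

### 1.1 The collision problem in the model with linear oscillators

Let $\delta=0$ and $c_0=(1+m)^{-1/2}<D<1$. Put $b=1-D^2$ and $\alpha=(1+m)D^2-1$. A localized wave $v=\chi R(x\mp Dt)$ of polarity $\chi=\pm1$ has $p=\mp Dv$, $q=\mp Dy$ and $z=-D^2y_x$, where $mD^2y=bv+v^3$. Its profile satisfies

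$$D^2(bR+R^3)''=\alpha R-R^3,\qquad D^2(b+3R^2)^2R'^2=\alpha bR^2+\tfrac12(3\alpha-b)R^4-R^6. \tag{3}$$

Let $R$ be the positive even homoclinic solution. It decays with its derivatives at the rate $\kappa=D^{-1}\sqrt{\alpha/b}$, which increases with $D$, and $e^{\kappa s}R(s)$ has a positive limit as $s\to+\infty$. The displacement is a kink if $\chi=1$ and an antikink if $\chi=-1$, of height $J=\int R$. The last expression in (3) is at most $\alpha R^2(b+3R^2)$. Hence (3) gives

$$|R'|\le\kappa R\,(1+3R^2)^{-1/2},\qquad \int R^3=\alpha J. \tag{4}$$

Let wave 1 move to the right and wave 2 to the left, and set

$$s=x-D_1t,\qquad \xi=x+D_2t,\qquad \lambda_j=\kappa_j(D_1+D_2),\qquad \lambda=\min\lambda_j .$$

Denote by $\bar Y^-$ the sum of the waves with strains $\chi_1R_1(s)$ and $\chi_2R_2(\xi)$. Denote by $\bar Y^+$ the sum with strains $\chi_1R_1(s-\Delta_1)$ and $\chi_2R_2(\xi+\Delta_2)$. Thus $\Delta_j>0$ means a forward shift. With $\kappa_*=\max\kappa_j$ and $D_*=\max D_j$, (4) gives

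$$\gamma_0:=\max_j\,\sup\frac{3D_j|R_jR_j'|}{1+3R_j^2}\le\frac{2}{3\sqrt3}\,\kappa_*D_* .$$

By a solution we mean a bounded weak solution of (2), continuous in time with values in $L^2$, that satisfies

$$E_t\le(p\sigma(v))_x,\qquad E=\tfrac12(v^2+p^2+mz^2+mq^2)+\tfrac14v^4 .$$

Shocks are therefore allowed. An **elastic collision** is a solution on $\mathbb R^2$ such that, for some $\Delta_1,\Delta_2$ and some $\gamma>\gamma_0$,

$$\|Y-\bar Y^\pm\|_{L^\infty}\to0,\qquad \|Y-\bar Y^\pm\|_{L^2}=O(e^{-\gamma|t|})\qquad(t\to\pm\infty). \tag{5}$$

Throughout Subsections 1.1–1.6 we assume that the widths are comparable, in the sense that

$$\kappa_*(1+D_*)<2\min(\kappa_1,\kappa_2)\,(D_1+D_2). \tag{H}$$

For equal speeds this says $D>1/3$, which holds for every solitary wave if $m\le8$. For the value $m=0.6$ used in [1] we have $D_j>7/9$, so (H) holds whenever the widths differ by a factor of at most $7/4$.

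By (H) we can fix $\eta$ with $\kappa_*/2<\eta<\lambda/(1+D_*)$. Then

$$|\kappa_1-\kappa_2|<\kappa_*/2<\eta<\kappa_j,\qquad \gamma_0<\kappa_*D_*<\lambda,\qquad \tfrac25<D_1/D_2<\tfrac52 . \tag{6}$$

Only the last claim needs an argument. Suppose $D_2\le\frac25D_1$. The formula for $\kappa$ gives $\kappa_1^2/\kappa_2^2\ge(1-D_2^2)/(1-D_1^2)$, so (H) implies $\frac{21}{25}<\frac{196}{25}D_1^2(1-D_1)/(1+D_1)$. This is false, because $D^2(1-D)\le(1+D)/10$ on $[0,1]$. The other bound is symmetric.

### 1.2 The incoming solution

We first check that (5) is a natural condition at $-\infty$. Let $\bar Y=\bar Y^-$, with strain $\bar v=v_1+v_2$, and let $\tilde Y=Y-\bar Y$. The relative energy [8]

$$\mathcal E=\tfrac12(\tilde p^2+m\tilde z^2+m\tilde q^2)+\int_{\bar v}^{v}(\sigma(\tau)-\sigma(\bar v))\,d\tau$$

obeys

$$\mathcal E_t-\big[\tilde p\,(\sigma(v)-\sigma(\bar v))\big]_x\le \bar v_t(3\bar v+\tilde v)\tilde v^2+\tilde pF,\qquad F=(\bar v^3-v_1^3-v_2^3)_x . \tag{7}$$

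The function $F$ and its derivatives are $O\big(e^{-\kappa_1|s|-\kappa_2|\xi|}(|v_1|+|v_2|)\big)$, hence $O(e^{\lambda t})$ in $L^2$ for $t<0$. If $\tilde v\to0$ uniformly as $t\to-\infty$, the first term on the right of (7) is at most $(2\gamma_0+o(1))\mathcal E$.

For existence we use the compactness method of [9]. System (2) is symmetrizable hyperbolic, so it has a local $H^2$ solution for $H^2$ data, which continues while its $H^2$ norm is bounded [10].

Let $X_1=\partial_t+D_1\partial_x$ and $X_2=\partial_t-D_2\partial_x$. Take a smooth partition of unity $\psi_1(x/t)+\psi_2(x/t)=1$, with $\psi_j=1$ near the velocity of wave $j$. On the support of $\psi_j$, the function $X_j\bar v$ and its derivatives are exponentially small in $t$.

Suppose $\|\tilde Y\|_{H^2}$ is small. For $k=0,1,2$ the function $Z=X_j^k\tilde Y$ solves (2) linearized at $Y$, with a source whose $L^2$ norm on that support is

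$$O\big(\|\tilde Y\|_{H^2}^2+|t|^{-1}\|\tilde Y\|_{H^2}+e^{\lambda t}\big).$$

Put

$$H=e^{2\lambda t}+\sum_{j,k}\int\psi_j\big(\sigma'(v)Z_v^2+Z_p^2+mZ_z^2+mZ_q^2\big)\,dx .$$

The velocities $D_1,-D_2$ differ from the characteristic speeds $0,\pm\sqrt{\sigma'(v)}$. So the equations express $x$-derivatives through $X_j$-derivatives, and $H$ is comparable to $e^{2\lambda t}+\|\tilde Y\|_{H^2}^2$. The energy identity for each $Z$ gives

$$H'\le\big(2\gamma_0+C|t|^{-1}+CH^{1/2}\big)H+Ce^{\lambda t}H^{1/2}.$$

Start from $\tilde Y(t_n)=0$, where $t_n\to-\infty$. Since $\lambda>\gamma_0$, a continuity argument gives $H\le Ce^{2\lambda t}$ on $[t_n,t_0]$, with $C$ and $t_0$ independent of $n$. A subsequence converges locally in $C^1$ to a solution.

For uniqueness, apply (7) with this solution in place of $\bar Y$ and with $F=0$. Then $\int\mathcal E$ grows at a rate at most $2\gamma_0+o(1)$. Under (5) it must vanish. We have proved:

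**Proposition 1.** *There is a solution on a half-line $t\le t_0$ with $\|Y-\bar Y^-\|_{H^2}\le Ce^{\lambda t}$. Every solution satisfying (5) at $-\infty$ coincides with it for all sufficiently negative $t$.*

For equal speeds $\gamma_0<\lambda/5$. So (5) asks much less of the outgoing waves than the incoming waves actually satisfy.

### 1.3 Localization of the remainder in an elastic collision

Let $Y$ be an elastic collision. Its total energy has the same limit at both ends of time, so the energy inequality is an equality. We may therefore use the symmetry $(x,t,z)\mapsto(-x,-t,-z)$. From now on $\tilde Y=Y-\bar Y^\pm$ for $\pm t>0$, and $v_1,v_2$ are the strains of the corresponding waves.

Define $\phi=\kappa_1|s|+\kappa_2|\xi|$ between the lines $s=0$ and $\xi=0$. Continue it in $x$ with slope $\eta$ to the right and $-\eta$ to the left. It equals $\lambda_1|t|$ on $\xi=0$ and $\lambda_2|t|$ on $s=0$. Comparing slopes and using (6), we find

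$$\eta(|x|+|t|)\le\phi\le\kappa_1|s|+\kappa_2|\xi|,\qquad \phi\ge\lambda_1|t|+\tfrac12\kappa_1\xi\quad\text{for }t<0. \tag{8}$$

For $t<0$ we also have $\phi_t+|\phi_x|\le\eta(1+D_*)-\lambda<0$. We claim that

$$\sup_t\|e^{\phi}\tilde Y(t)\|_{L^2}<\infty . \tag{9}$$

For large negative $t$, flatten $\phi$ on the strips $|s|\le L$ and $|\xi|\le L$. That is, subtract $(\kappa_1+\kappa_2)L$ between the strips, continue with slope $0$ across them, and continue with slopes $\pm\eta$ beyond them. The result $\phi_L$ differs from $\phi$ by a bounded amount. Choose $\gamma'\in(\gamma_0,\gamma)$ and set

$$I_n(t)=\int e^{2\min(\phi_L,\;n+\gamma'|t|)}\,\mathcal E\,dx .$$

Where the minimum is independent of $x$, its time derivative is at most $-\min(\lambda,\gamma')<-\gamma_0$. Elsewhere $\bar v$ and $\tilde v$ are uniformly small once $L$ and $|t|$ are large. There the flux in (7) is at most $(1+\varepsilon)\mathcal E$ in modulus and the first term on the right is at most $\varepsilon\mathcal E$, with $\varepsilon$ as small as we wish. Finally, $e^\phi F$ is bounded in $L^2$ by (8). Hence

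$$I_n'\le-C^{-1}I_n+CI_n^{1/2}\qquad(t\le t_0),$$

with constants independent of $n$. By (5), $I_n(t)\to0$ as $t\to-\infty$. So $I_n$ is uniformly bounded, and we let $n\to\infty$.

On $[t_0,0]$ the flux is $O(\mathcal E)$, and Gronwall's lemma applies with the weights $e^{2\min(\eta|x|,n)}$. The case $t>0$ follows by symmetry, since the shifts change $\phi$ by a bounded amount. This proves (9).

### 1.4 Passage of an exponential tail through a solitary wave

Eliminating $p,z,q$ from (2) gives

$$\mathcal Pv=\mathcal Qv^3,\qquad \mathcal Q=\partial_x^2(1+\partial_t^2),\qquad \mathcal P=\partial_t^2(1+m+\partial_t^2)-\mathcal Q. \tag{10}$$

On $e^{\nu t-\mu x}$ these operators have the symbols

$$Q=\mu^2(1+\nu^2),\qquad P=(1+\nu^2)(f(\nu)-\mu^2),\qquad f(\nu)=\nu^2+\frac{m\nu^2}{1+\nu^2}.$$

For $\nu>0$ put $\mu(\nu)=\sqrt{f(\nu)}$. This function increases, $\mu(\nu)/\nu$ decreases, and $\mu(\nu_1)=\kappa_1$ at $\nu_1=D_1\kappa_1$.

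The tail $e^{-\kappa_1s}$ of wave 1 meets wave 2 before the main collision. We therefore study real solutions $e^{-\kappa_1s}g(\xi)$ of (10) linearized at wave 2, with $g-1$ in $\mathcal X=L^2(e^{-\kappa_1\xi}d\xi)$. They satisfy

$$M(\partial)(g-1)+G=0,\qquad G=3R_2^2g,\qquad M(\zeta)=1-\frac{f(\nu_1+D_2\zeta)}{(\kappa_1-\zeta)^2}. \tag{11}$$

Here $M(\partial)$ multiplies the transform $\int e^{-\zeta\xi}(\cdot)\,d\xi$ by $M(\zeta)$ on the line $\operatorname{Re}\zeta=\kappa_1/2$. We have $M(0)=0$, $M(\infty)=1-D_2^2$, and

$$a:=-M'(0)=2\kappa_1^{-1}\big(1+D_2\mu'(\nu_1)\big)>0 .$$

*Zeros of $M$.* In terms of $\nu=\nu_1+D_2\zeta$, they are the roots of

$$(\lambda_1-\nu)^2(1+\nu^2)-D_2^2\nu^2(1+m+\nu^2). \tag{12}$$

One root is $\nu_1$. Another, $\nu_+$, exceeds $\lambda_1$, because (12) is negative at $\lambda_1$. They satisfy

$$\lambda_1/\nu_1=1+D_2\mu(\nu_1)/\nu_1,\qquad \lambda_1/\nu_+=1-D_2\mu(\nu_+)/\nu_+ .$$

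The reciprocals of all four roots have sum $2/\lambda_1$ and positive product. So the remaining two reciprocals have negative sum and positive product, and both remaining roots have negative real part. Thus $\zeta=0$ is the only zero of $M$ in $-\nu_1/D_2<\operatorname{Re}\zeta\le\kappa_1$.

*Limits of $g$.* The transform of $G$ is holomorphic for $\kappa_1/2-2\kappa_2<\operatorname{Re}\zeta<2\kappa_2$. In $g-1=-M(\partial)^{-1}G$, move the line of inversion to $\operatorname{Re}\zeta=-\varepsilon$. The residue at zero gives

$$e^{\varepsilon\xi}(g-T)\in L^2,\qquad T=1+\frac3a\int R_2^2g\,d\xi . \tag{13}$$

Since $1/M=(1-D_2^2)^{-1}+O(1/\zeta)$, the function $\big(1+3R_2^2/(1-D_2^2)\big)g$ has one more derivative than $G$ in these weighted spaces. By induction $g$ is smooth. It tends to $1$ at $-\infty$ and to $T$ at $+\infty$, and its derivatives decay exponentially.

*A frequency inequality.* Put $\theta=1/(2\kappa_1)$. We show that

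$$\operatorname{Re}\,[(1-\theta\zeta)M(\zeta)]\ge0\qquad\text{for }\operatorname{Re}\zeta=0. \tag{14}$$

Write $\zeta=id\kappa_1k$ with $d=D_1/D_2$. The left side equals $1-\operatorname{Re}\,[\Lambda f(\nu_1(1+ik))/f(\nu_1)]$, where

$$\Lambda=\frac{1-idk/2}{(1-idk)^2}=\frac{1+\frac i2dk(3+d^2k^2)}{(1+d^2k^2)^2}.$$

The quotient $f(\nu_1(1+ik))/f(\nu_1)$ is a convex combination of the values at $\beta=0$ and $\beta=\nu_1^2$ of

$$F_\beta=\frac{(1+\beta)(1+ik)^2}{1+\beta(1+ik)^2}.$$

Let $y=1-\beta(1+k^2)$ and $S=|1+\beta(1+ik)^2|^2=y^2+4\beta$. Expanding gives

$$\begin{aligned}(1+d^2k^2)^2S\,\big(1-\operatorname{Re}(\Lambda F_\beta)\big)&=k^2\big[(2d^2+d^4k^2)S+y-2\beta+d(1+\beta)(3+d^2k^2)\big]\\&\ge k^2\big[(2d^2y^2+y+3d)+\beta(8d^2+3d-2)\big].\end{aligned}$$

By (6), $d>2/5$. Then $24d^3>1$ and $8d^2+3d>2$, so both terms in the last bracket are nonnegative. This proves (14).

*Amplification.* Define $B$ by $(1-\theta\zeta)M(\zeta)=-a\zeta-\zeta^2B(\zeta)$. It is bounded on the imaginary axis, and $\operatorname{Re}B\ge0$ there by (14). For the decaying function $h=g'$, equation (11) gives

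$$G-\theta G'=ah+(B(\partial)h)' .$$

Multiply by $g$, integrate by parts and apply Plancherel's theorem:

$$\frac a2(T^2-1)=3\int(R_2^2-\theta R_2R_2')g^2\,d\xi+\frac1{2\pi}\int\operatorname{Re}B(ik)\,|\hat h(k)|^2dk .$$

By (4) and (6), $\theta|R_2'|<R_2$, so the right side is positive. We have proved:

**Proposition 2.** *For every real solution of (11) with $g-1\in\mathcal X$, the number $T$ in (13) satisfies $|T|>1$.*

### 1.5 Phase shifts and the kink–antikink collision

Return to an elastic collision. Put

$$N=v^3-v_1^3-v_2^3,\qquad \hat N(\mu,\nu)=\iint e^{\mu x-\nu t}N\,dx\,dt,\qquad A_j(\mu)=\int e^{\mu s}R_j^3(s)\,ds .$$

By (8) and (9), the transforms of $N$ and $\tilde v$ converge for small $(\mu,\nu)$.

Let $V(x-ct)$ be one of the four asymptotic waves, and let $V_\pm$ be its product with the indicator of the half-plane $\pm t>0$ where it is used. The distribution $\mathcal PV_\pm-\mathcal QV_\pm^3$ is supported on $t=0$, so its transform is a polynomial in $\nu$. Computing this polynomial for $\pm(\nu-c\mu)>0$ shows that it equals

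$$\pm\frac{1}{\nu-c\mu}\int e^{\mu x}\big(PV(x)-QV^3(x)\big)\,dx .$$

By (10), these four distributions and $\mathcal P\tilde v-\mathcal QN$ add up to zero. For small nonzero $(\mu,\nu)$ with $\mu^2=f(\nu)$ we have $P=0$ and $Q\ne0$. Therefore

$$\hat N(\mu,\nu)=\chi_1A_1(\mu)\frac{e^{\mu\Delta_1}-1}{D_1\mu-\nu}+\chi_2A_2(\mu)\frac{1-e^{-\mu\Delta_2}}{D_2\mu+\nu}. \tag{15}$$

We use this identity at the origin and at the point $(\kappa_1,\nu_1)$.

*At the origin.* Let $\mu\to0$ along the two branches $\nu/\mu\to\pm c_0$, and subtract the results. By (4), $A_j(0)=(1+m)(D_j^2-c_0^2)J_j$. We obtain the usual centre-of-mass constraint

$$\chi_1J_1\Delta_1=\chi_2J_2\Delta_2. \tag{16}$$

*Continuation along $\mu=\mu(\nu)$, $0<\nu<\nu_1$.* Write $N=N_1+N_2+O(\tilde v^2)$, where

$$N_1=3v_1^2(v_2+\tilde v)+6v_1v_2\tilde v,\qquad N_2=3v_2^2(v_1+\tilde v).$$

The transform of the term $O(\tilde v^2)$ converges uniformly up to $\nu_1$, because $2\eta>\kappa_1$. By (8) and (9), the functions $e^{\phi+\kappa_1|s|}N_1$ and $e^{\phi+\kappa_2|\xi|}N_2$ are bounded in $L^2_x+L^\infty_x$, uniformly in $t$.

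It remains to examine $\Psi=\mu x-\nu t-\phi$. The functions $\Psi$, $|s|$ and $|\xi|$ are linear in each sector cut out by the lines $s=0$, $\xi=0$ and $t=0$. So it suffices to check signs on these lines, for $0\le\nu\le\nu_1$:

- On $s=0$ we have $\Psi\le(D_1\kappa_1-\lambda_2)|t|<0$.
- On $\xi=0$, $t>0$ we have $\Psi\le-\lambda_1t<0$.
- On $\xi=0$, $t<0$ we have $\Psi=-\varepsilon|t|$, where $\varepsilon=\lambda_1-D_2\mu-\nu\ge0$ vanishes only at $\nu_1$.
- On $t=0$ we have $\Psi\le(\kappa_1-\eta)|x|<\kappa_j|x|$ for $j=1,2$.

Hence $\hat N$ converges exponentially and is analytic along the branch for $0<\nu<\nu_1$, and (15) holds there. As $\nu\uparrow\nu_1$, every contribution stays bounded except possibly that of $N_2$ on $t<0$.

*The pole at $\nu_1$.* Let $C_1=\lim_{s\to+\infty} e^{\kappa_1s}R_1(s)$. At fixed $\xi$ define

$$g_\varepsilon(\xi)=\frac{\varepsilon}{\chi_1C_1}\int_{-\infty}^0e^{\varepsilon t}e^{\kappa_1s}(v_1+\tilde v)\,dt .$$

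Since $\kappa_1s=\kappa_1\xi-\lambda_1t$,

$$\varepsilon\hat N=3\chi_1C_1\int e^{(\mu-\kappa_1)\xi}R_2^2g_\varepsilon\,d\xi+O(\varepsilon).$$

The part of $g_\varepsilon$ coming from $v_1$ is bounded and tends to $1$ pointwise. The part coming from $\tilde v$ is bounded in $\mathcal X$, by (8) and (9). Along a subsequence it has a weak limit, which we call $g-1$.

This $g$ solves (11). Indeed, for $t<0$ the function $v_1+\tilde v=v-v_2$ is $O(e^{\lambda_1t})$ in $L^2_{\rm loc}(d\xi)$. It solves the linearized equation up to $\mathcal Q$ applied to a term that is $O(e^{2\lambda_1t})$ in $L^1_{\rm loc}(d\xi)$. Test this equation against $\varepsilon e^{\varepsilon t}\psi(t)e^{-\lambda_1t}\vartheta(\xi)$, where $\psi$ is a smooth cutoff to $t<0$ and $\vartheta\in C_c^\infty$. The nonlinear term contributes $O(\varepsilon)$, and so does every term in which a derivative falls on $\varepsilon e^{\varepsilon t}\psi$. The limit is the linearized equation for $e^{-\kappa_1s}g$.

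By (13), along the subsequence,

$$\varepsilon\hat N\to\chi_1C_1a(T-1). \tag{17}$$

Now consider the right side of (15). Equation (10) for wave 1 gives

$$A_1(\mu)=\big(f(D_1\mu)/\mu^2-1\big)\int e^{\mu s}R_1\,ds .$$

The integral is asymptotic to $C_1/(\kappa_1-\mu)$. Hence the positive number $A_1(\kappa_1)$ equals $2C_1\kappa_1^{-1}(1-D_1\mu'(\nu_1))$. Also

$$\frac{\varepsilon}{D_1\mu-\nu}\to\frac{1+D_2\mu'(\nu_1)}{1-D_1\mu'(\nu_1)}.$$

So $\varepsilon$ times the right side of (15) tends to $\chi_1C_1a(e^{\kappa_1\Delta_1}-1)$. Comparison with (17) yields

$$e^{\kappa_1\Delta_1}=T. \tag{18}$$

Proposition 2 now gives $\Delta_1>0$. Reflection in $x$ exchanges the two waves and gives $\Delta_2>0$. If $\chi_1=-\chi_2$, this contradicts (16). We have proved the main result.

**Theorem 1.** *Let $\delta=0$ and assume (H). Then system (2) has no elastic collision of a kink and an antikink. In particular, if $0<m\le8$, their collision at equal speeds is inelastic for every $D\in(c_0,1)$.*

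This includes the pair of waves simulated in [1] at $\delta=0$, for which $m=0.6$ and $D=0.9$.

### 1.6 Collisions of waves with equal polarities

If $\chi_1=\chi_2$, then (16) and (18) impose one condition on the speeds. We show that it is analytic and nontrivial when $m<8$.

Equation (11) reads

$$\big(I+3M(\partial)^{-1}R_2^2\big)(g-1)=-3M(\partial)^{-1}R_2^2 .$$

The operator on the left is multiplication by $1+3R_2^2/(1-D_2^2)$ plus a compact operator on $\mathcal X$. So it is invertible if its kernel is trivial.

Let $g_0$ lie in the kernel. The function $1/M$ has no poles in $0<\operatorname{Re}\zeta\le\kappa_1$ and vanishes at $\kappa_1$. Moving the line of inversion to $\operatorname{Re}\zeta=\kappa_1$ shows that $e^{-\kappa_1\xi}g_0=u_0'$, with $u_0$ in every Sobolev space $H^k$. Then

$$u=e^{\lambda_1t}u_0(\xi),\qquad w=e^{\lambda_1t}\big(1+(\lambda_1+D_2\partial)^2\big)^{-1}u_0(\xi)$$

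is a finite-energy solution of (1) linearized at wave 2. The energy of such a solution grows at a rate at most $2\gamma_0<2\lambda_1$. Hence $g_0=0$.

Thus $T=T(D_1,D_2)$ is well defined. The profile $R$ depends analytically on $D$ in exponentially weighted spaces, by the implicit function theorem for (3) on even functions. Rescaling $\xi$ by $\kappa_1$ fixes the space $\mathcal X$, so $T$ is real analytic. Since $|T|>1$, so is

$$\Theta=\frac{J_1}{\kappa_1}\ln|T(D_1,D_2)|-\frac{J_2}{\kappa_2}\ln|T(D_2,D_1)|.$$

An elastic collision requires $\Theta=0$. The region (H) is connected, because it contains the diagonal and is preserved when the smaller speed is raised towards the larger.

To see that $\Theta\not\equiv0$, let $\kappa_1,\kappa_2\to0$ with a fixed ratio slightly above $1$. This is compatible with (H) because $c_0>1/3$. After rescaling, (3) is a regular perturbation of $r''=r-2r^3$. Hence

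$$R_j(s)=\ell\kappa_j\big(\operatorname{sech}\kappa_js+o(1)e^{-\kappa_j|s|/2}\big),\qquad \ell^2=2c_0^2(1-c_0^2).$$

The three roots of (12) other than $\nu_1$ are asymptotic to the cube roots of $2\lambda_1/(1-D_2^2)$. On $\operatorname{Re}\zeta=\kappa_1/2$ this gives

$$|M(\zeta)|^{-1}\le\frac{C|\zeta|(1+|\zeta|^2)}{(|\zeta|+\kappa_1^{1/3})^3}\le C\kappa_1^{-2/3}.$$

A Neumann series yields $\|g-1\|_{\mathcal X}=O(\kappa_1^{5/6})$, and so $\int R_2^2g=\int R_2^2+O(\kappa_1^{7/3})\sim2\ell^2\kappa_2$. Since $a\sim4/\kappa_1$ and $J_j\to\pi\ell$,

$$\Theta\sim\tfrac32\pi\ell^3(\kappa_2-\kappa_1)\ne0 .$$

**Theorem 2.** *Let $\delta=0$ and $0<m<8$. Within the region (H), the pairs of speeds admitting an elastic collision of equal polarities lie in the zero set of a nonzero real analytic function. They form a nowhere dense set of measure zero.*

### 1.7 Collisions of compactons in the model with cubic oscillators

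Now let $\delta>-1/m$ and $D=1$. A travelling wave has $v=R(x\mp t)$, $p=\mp R$, $q=\mp R^3/m$ and $z=Z(x\mp t)$, where

$$Z'=R^3/m-R,\qquad 3R^2R'=-m\Phi(Z).$$

On the orbit through the origin,

$$\frac{Z^2}2+\frac{\delta Z^4}4=W(R):=\frac{3R^4}{4m}-\frac{R^6}{2m^2},\qquad \Phi(Z)^2=\frac{4W(1+4\delta W)}{1+\sqrt{1+4\delta W}}. \tag{19}$$

The maximum of $W$ is $W(\sqrt m)=m/4$, so $1+4\delta W>0$ along the orbit. Thus $R$ rises from $0$ to $\sqrt{3m/2}$ and returns to $0$ on a finite interval. Its extension by zero is the compacton. At both edges $|R'|=k_0:=\sqrt{m/6}$, for every $\delta$. At $\delta=0$ this is the wave $R(s)=\sqrt{3m/2}\,\sin(s/3)$ of [1].

Let a compacton of polarity $\chi_0$ move to the right, with its front at $x=t$. At $t=0$ it meets a train $\bar Y$ of $n$ left-moving compactons. These have polarities $\chi_1,\dots,\chi_n$ and disjoint supports in $0\le\xi\le L$, where $\xi=x+t$. For $t\le0$ the sum is an exact solution.

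Put $c(v)=\sqrt{1+3v^2}$ and $\bar c=c(\bar v)$. The characteristic $\Gamma$ given by $\dot x=\bar c$ and passing through the origin reaches $\xi=L$ at the time $t_*=\int_0^Ld\xi/(1+\bar c)$. Suppose the solution $Y$ remains Lipschitz up to some time beyond $t_*$.

The Riemann invariants $r_\pm=\int_0^vc\mp p$ satisfy $(\partial_t\pm c\partial_x)r_\pm=\mp m\Phi(z)$. Marking differences from $\bar Y$ by a tilde, we have

$$(\partial_t\pm c\partial_x)\tilde r_\pm=\mp m\big(\Phi(z)-\Phi(\bar z)\big)\mp(c-\bar c)\,\partial_x\bar r_\pm . \tag{20}$$

Consider the region to the right of the right-going characteristic of $Y$ through the origin. Backward characteristics of all three families stay in it. Gronwall's lemma, applied to (20) and the equations for $\tilde z,\tilde q$, gives $\tilde Y=0$ there. In particular, that characteristic is $\Gamma$.

We now follow a neighbouring characteristic, as in the classical theory of wave steepening [11]. The right-going characteristic $\Gamma_\varepsilon$ through $(x,t)=(-\varepsilon,0)$ stays within $O(\varepsilon)$ of $\Gamma$, and $\tilde Y=O(\varepsilon)$ at such distances. The quantities $\tilde r_-$ and $\tilde z$ vanish on $\Gamma$ and are transported transversally to it, with sources $O(\varepsilon)$. So they are $O(\varepsilon^2)$ on $\Gamma_\varepsilon$, and there

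$$\tilde v=\frac{\tilde r_+}{2\bar c}+O(\varepsilon^2),\qquad c-\bar c=\frac{3\bar v\,\tilde r_+}{2\bar c^2}+O(\varepsilon^2).$$

Parametrize both curves by $\xi$, so that $dt/d\xi=1/(1+c)$. Let $\tau(\xi)$ be the time by which $\Gamma_\varepsilon$ lags behind $\Gamma$. Since $\partial_x\bar r_+=(\bar c-1)\bar v_\xi$, we get

$$\frac{d\tilde r_+}{d\xi}=-\frac{(\bar c-1)\bar c_\xi}{2\bar c(1+\bar c)}\,\tilde r_++O(\varepsilon^2),\qquad \frac{d\tau}{d\xi}=-\frac{3\bar v\,\tilde r_+}{2\bar c^2(1+\bar c)^2}+O(\varepsilon^2).$$

Initially $\tau=\varepsilon/2$ and $\tilde r_+=2\chi_0k_0\varepsilon+o(\varepsilon)$. The first equation gives

$$\tilde r_+=\frac{4\chi_0k_0\sqrt{\bar c}}{1+\bar c}\,\varepsilon+o(\varepsilon).$$

The second then gives, for $\xi\ge L$,

$$\tau=\frac\varepsilon2(1-\Sigma K)+o(\varepsilon),\qquad \Sigma=\chi_0\sum_{j=1}^n\chi_j,\qquad K=12k_0\int\frac{R\,ds}{c(R)^{3/2}(1+c(R))^3}. \tag{21}$$

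The flow of a Lipschitz field is bi-Lipschitz, so $\tau/\varepsilon$ is bounded below by a positive constant. Hence $\Sigma K<1$. Beyond the train, $\Gamma_\varepsilon$ lies at the distance $2\tau$ behind the front and carries the strain $\chi_0k_0\varepsilon+o(\varepsilon)$. The one-sided slope of the strain at the front therefore has modulus $k_0/(1-\Sigma K)$.

To see how $K$ depends on $\delta$, take $R$ as the variable of integration:

$$K=\frac{72k_0}{m}\int_0^{\sqrt{3m/2}}\frac{R^3\,dR}{c^{3/2}(1+c)^3\,|\Phi(Z)|}.$$

By (19), $|\Phi(Z)|$ increases with $\delta$ at fixed $R$. So $K$ is continuous and strictly decreasing in $\delta$. At $\delta=-1/m$, $|\Phi(Z)|$ vanishes linearly at $R=\sqrt m$, so $K\to\infty$ as $\delta\downarrow-1/m$. At $\delta=0$, the inequality $1+c\ge2\sqrt c$ gives

$$K<\frac{9m}4\int_0^\pi\frac{\sin\vartheta\,d\vartheta}{(1+\frac92m\sin^2\vartheta)^{3/2}}=\frac{9m}{2+9m}<1 .$$

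**Theorem 3.** *Let $m>0$ and $\delta>-1/m$, and let $\Sigma$ and $K>0$ be as in (21).*

1. *If $\Sigma K\ge1$, the solution has no Lipschitz continuation beyond $t_*$.*
2. *If $\Sigma K<1$, then after $t_*$, and for as long as the solution is Lipschitz, the slope of its leading front has modulus $k_0/(1-\Sigma K)$.*
3. *There is a unique $\delta_*(m)\in(-1/m,0)$ such that $K\ge1$ exactly when $\delta\le\delta_*(m)$.*

In a binary collision $\Sigma=\pm1$, while every compacton has edge slope $k_0$. So a Lipschitz solution never turns back into separate compactons, whatever the polarities and parameters. Two compactons of equal polarity must break if $\delta\le\delta_*$. For any admissible $\delta$, breaking occurs when a compacton meets a train of $n\ge1/K$ compactons of its own polarity.

## 2 Conclusions

We have proved the inelasticity observed numerically in [1], without assuming small amplitudes. A solitary wave amplifies the tail of a counter-propagating wave of comparable width, so an elastic collision would move both waves forward. This is impossible for a kink and an antikink. For two kinks and $m<8$, it is possible at most on a null set of speeds. For compactons, the change of the front slope is given exactly by one explicit integral.

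Theorems 1 and 2 require $\delta=0$ and condition (H), and they leave open the collision of two identical kinks. They exclude convergence to the outgoing waves at rates above $\gamma_0$, but not slower convergence. The results of [5, 6] need no rate because a stability theory is available for KdV solitons, and we know of none for (1).

We have not proved that the waves approximately keep their shapes. Nor do we claim that the breaking in Theorem 3 explains the amplitude growth reported in [1] for negative $\delta$, which concerned smooth waves of opposite polarities.
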